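\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\half}{\tfrac12}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\stat}[1]{\par\vspace{0.25cm}\noindent{\it #1}\par\nopagebreak\noindent}
\newcommand{\prf}{\par\vspace{0.15cm}\noindent{\it Proof:}\ }

\begin{document}

\begin{center}
{\large\bf Classification of Invariant Actions\\[0.2cm]
for Off-Shell Higher-Spin Fields}\\[0.6cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $Q$-cohomology of the unfolded off-shell system of symmetric fields of all spins in $d$-dimensional Minkowski space is computed in all form degrees up to $d$, to all orders in the fields and with no bound on the number of derivatives. There are no charges of degree below $d$, and every invariant action is a combination of heat kernel coefficients. This holds with a matrix factor of any finite size, without a matrix factor, and in the even-spin truncation. It follows that the Segal--Tseytlin conformal action and the higher-spin Weyl anomaly are unique, and that the star product system is not formally equivalent to its Poisson contraction. The single-trace cohomology is found in all form degrees.
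\end{abstract}

\section{Introduction}

Vasiliev showed in \cite{V} that the invariant actions and charges of an unfolded system are described by the cohomology of its differential $Q$. In the same paper he wrote the nonlinear off-shell constraints for symmetric higher-spin (HS) fields in Minkowski space as flatness of a 1-form $A$ and covariant constancy of a 0-form $F=\half p^2+\ldots$, both valued in a star product algebra. Examples of $Q$-closed Lagrangians were given there for spins $s\le 2$, where any covariant scalar will do. The cohomology of the full HS system was not determined. The aim of this paper is to determine it, thereby finding all actions compatible with the nonlinear HS gauge symmetry.

One family of invariants is well known. The system of \cite{V} describes the background fields of a quantized scalar particle with Hamiltonian $F$ \cite{G}. Segal \cite{Segal} built invariants of these fields as traces of functions of $F$. One of them is the action of conformal HS gravity, which also arises as an induced action \cite{Ts}. Bekaert, Joung and Mourad \cite{BJM} expanded ${\rm Tr}\,e^{-tF}$ in local invariants labelled by an integer, and found their linear and quadratic terms and their Weyl variations. Basile, Grigoriev and Skvortsov \cite{BGS} expressed the trace through the unfolded fields by means of the cocycle of \cite{FFS}, and this was recently developed into a method of computing heat kernel coefficients \cite{BS}. These papers construct invariants but do not exclude others. In particular, the uniqueness of the conformal HS action is expected (see, e.g., the introduction of \cite{BGS}), but to our knowledge has not been proved. The closest classification is that of Sharapov and Skvortsov \cite{SS}. It concerns different systems, the on-shell equations in $AdS_3$ and $AdS_4$, and is carried out to the lowest order in the fields with the help of large matrix extensions.

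The main result of this paper is that the heat kernel coefficients exhaust the invariant actions in every dimension $d\ge2$. We assume neither a trace structure, nor parity, nor a bound on the number of derivatives, and no large matrix extension is needed. The key fact is that an invariant action cannot begin at cubic or higher order in the fields. Its proof starts as in the Coleman--Mandula argument \cite{CM} and its HS descendants \cite{MZ}: higher momentum charges force incoming and outgoing momenta to agree up to a permutation. This confines the leading vertex to the cuts of one-loop polygons. We then show that no Lorentz invariant vertex with such a support is polynomial in the external momenta if the polygon has three or more sides.

The paper is organized as follows. In section \ref{sec:unf} we recall the unfolded system, fix the class of functions and relate $Q$-cohomology to local functionals. The final results are collected in section \ref{sec:res}, and the rest of the text contains their proofs. Invariance of the heat kernel actions is checked in section \ref{sec:heat}. Linear and quadratic leading vertices are classified in section \ref{sec:lin}, and higher ones are excluded in section \ref{sec:non}. Conformal HS theory and the Poisson contraction are considered in sections \ref{sec:conf} and \ref{sec:contr}. The single-trace cohomology is computed in the Appendix.

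\section{Unfolded Off-Shell System}
\label{sec:unf}

\subsection{Unfolded equations}

Let $\cA$ be the algebra of polynomials in $y^a$ and $p_a$ $(a=0,\ldots,d-1)$ with the Weyl star product
\begin{equation}
f*g=f\exp\frac{\hbar}{2}\Big(\overleftarrow{\p}_{\!p}\cdot\overrightarrow{\p}_{\!y}-\overleftarrow{\p}_{\!y}\cdot\overrightarrow{\p}_{\!p}\Big)\,g\,,\qquad \hbar\neq0\,.
\end{equation}
Let $\g=\cA\otimes{\rm Mat}_N$ with the bracket $[f,g]=\hbar^{-1}(f*g-g*f)$. The system of \cite{V} is
\begin{equation}\label{unf}
dA+\half[A,A]=0\,,\qquad dF+[A,F]=0\,,\qquad F=F_0+h\,,\qquad F_0=\half p^2\,.
\end{equation}
Its gauge transformations are $\delta A=d\epsilon+[A,\epsilon]$ and
\begin{equation}\label{gauge}
\delta h=[F,\epsilon]=p\cdot\p_y\,\epsilon+[h,\epsilon]\,.
\end{equation}
Spin $s$ is carried by the part of $h$ of degree $s$ in $p$ and the part of $A$ of degree $s-1$. We call this system, with any $N\geq1$, the {\it full model}. The {\it even model} is its truncation with $N=1$, $h$ even in $p$, and $A$, $\epsilon$ odd in $p$.

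We work over $\CC$, so that the signature is irrelevant, and use a Euclidean real slice in integrals. Rescaling $y$, we set $\hbar=2$. Then
\begin{equation}\label{prod}
\big(e^{k_1\cdot y}\chi_1(p)\big)*\big(e^{k_2\cdot y}\chi_2(p)\big)=e^{(k_1+k_2)\cdot y}\,\chi_1(p+k_2)\,\chi_2(p-k_1)\,.
\end{equation}
Thus $e^{k\cdot y}\chi(p)$ behaves as a matrix element with left momentum $p+k$ and right momentum $p-k$. The star product identifies the right momentum of the first factor with the left momentum of the second.

\subsection{Class of functions}

The differential associated with \eqref{unf} is
\begin{equation}
QA=-\half[A,A]\,,\qquad Qh=-[A,F_0+h]\,.
\end{equation}
It acts on formal series in the components of $A$ and $h$. Those of form degree $m$ make up the space
\begin{equation}\label{cochains}
C^m=\prod_{n\ge0}{\rm Hom}(\Lambda^m\g\otimes S^n\g,\CC)\,,
\end{equation}
with the obvious parity restrictions in the even model. All multilinear forms are allowed, so that infinite derivative expansions (pseudolocal expressions) are included. The {\it symbol} of a multilinear form is its value on the generating functions $T_i\,e^{k_i\cdot y+u_i\cdot p}$ with $T_i\in{\rm Mat}_N$. It is a formal series in $k_i$ and $u_i$.

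To the coefficient of a monomial of degree $l$ in $y$ and $s$ in $p$ we assign the {\it weight} $l-s$ if it is a component of $A$, and $l-s+2$ if it is a component of $h$. Since $Q$ preserves the total weight, the complex is the product of its homogeneous parts, which can be studied separately. At fixed weight a vertex with given spins has a definite number of derivatives.

\subsection{Actions and charges}

Regarding $y$ as a space-time coordinate, an element of $C^0$ is a Lagrangian density for the fields $h(y,p)$. A {\it local functional} is such a density modulo constants and total derivatives. We write it as
\begin{equation}
S[h]=\sum_{n\ge1}\frac1{n!}\,S_n(h,\ldots,h)\,,
\end{equation}
where the symbol of $S_n$ is defined on $k_1+\ldots+k_n=0$. A vertex with $l$ derivatives and spins $s_1,\ldots,s_n$ has weight
\begin{equation}\label{weight}
w=l+\sum_{i=1}^n(2-s_i)\,.
\end{equation}
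We call $S$ an {\it invariant action} if its density changes by a total derivative under \eqref{gauge}, that is, if for all $n\geq 0$
\begin{equation}\label{ward}
S_{n+1}(h_1,\ldots,h_n,[F_0,\epsilon])+\sum_{i=1}^nS_n(h_1,\ldots,[h_i,\epsilon],\ldots,h_n)=0\,.
\end{equation}

The following lemma is a case of the standard relation between $Q$-cohomology and local BRST cohomology \cite{BDK,BG}. We include the argument to cover the class \eqref{cochains}. Let $\iota_a$ be the substitution of $p_a\in\g$ for one of the 1-forms.

\stat{Lemma 1}
$H^0(Q)=\CC$ and $H^m(Q)=0$ for $0<m<d$. The map $\cL\mapsto\iota_0\cdots\iota_{d-1}\cL$ identifies $H^d(Q)$ with the space of invariant actions.

\prf
Let $\bar C$ be the quotient of $C$ by constants. Since $[p_a,f]=\p f/\p y^a$ and $[p_a,F_0]=0$, the operator $\p_a=-(Q\iota_a+\iota_aQ)$ is the total derivative. It multiplies symbols by $\sum_ik_{ia}$ and commutes with $\iota_b$. Adjoining odd variables $\xi^a$ of degree one, we have
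\begin{equation}\label{conj}
e^{-\xi^a\iota_a}\,Q\,e^{\xi^a\iota_a}=Q+\xi^a\p_a\qquad\mbox{on}\quad\bar C\otimes\Lambda[\xi]\,.
\end{equation}
The $d$ components of $\sum_ik_i$ are independent variables. Hence the Koszul differential $\xi^a\p_a$ has cohomology only in degree $d$ in $\xi$, where it equals $\cF=\bar C/\sum_a\p_a\bar C$. Comparing the cohomology of the two sides of \eqref{conj} gives
\[
\bigoplus_iH^{m-i}(\bar C,Q)\otimes\Lambda^i[\xi]\;\cong\;H^{m-d}(\cF,Q)\,.
\]
The right hand side is zero for $m<d$ and consists of the invariant actions for $m=d$. The isomorphism takes $\cL$ to the top component of $e^{-\xi^a\iota_a}\cL$. $\Box$
\vspace{0.2cm}

Up to a sign, this functional is the unfolded action $\int\cL$ of \cite{V}, evaluated on the solution $A=-dx^ap_a$, $F=F_0+h(x+y,p)$ of \eqref{unf}.

\section{Invariants of Off-Shell Fields in Minkowski Space}
\label{sec:res}

Let $h_i=e^{k_i\cdot y}H_i(p)$ with matrix valued $H_i$ and $\sum_ik_i=0$. Introduce the loop momenta
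\begin{equation}\label{loop}
q_1=q\,,\qquad q_{i+1}=q_i-2k_i\,,\qquad p_i=q_i-k_i\,,\qquad E_i=\half q_i^2\,,
\end{equation}
so that $q_{n+1}=q_1$. Let $g[E_1,\ldots,E_n]$ be the divided difference of $g(E)=-e^{-E}$,
\begin{equation}\label{divdiff}
g[E_1,\ldots,E_n]=(-1)^n\int_{\alpha_i\ge0}d^n\alpha\;\delta\Big(1-\sum_i\alpha_i\Big)\,e^{-\sum_i\alpha_iE_i}\,.
\end{equation}
Define the functional $\Theta$ by
\begin{equation}\label{theta}
\Theta_n(h_1,\ldots,h_n)=\sum\int\frac{d^dq}{(2\pi)^{d/2}}\;g[E_1,\ldots,E_n]\,\tr\big(H_1(p_1)\cdots H_n(p_n)\big)\,,
\end{equation}
where the sum is over the $(n-1)!$ cyclic orderings of the arguments. Let $\cS_j$, $j\in\mathbb Z$, be the part of $\Theta$ of weight $2j$. Formula \eqref{theta} is the perturbative expansion of ${\rm Tr}\,e^{-F}$ in divided differences (cf.\ \cite{vS}). Up to normalization, $\cS_j$ is the coefficient of $t^{j-d/2}$ in ${\rm Tr}\,e^{-tF}$ studied in \cite{BJM}.

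By a {\it covariant functional} we mean a local functional of $h$ and of one more $\g$-valued field $\sigma$, which is linear in $\sigma$ and invariant under \eqref{gauge} supplemented with $\delta\sigma=[\sigma,\epsilon]$. Setting the coefficient of $\sigma$ to zero gives gauge covariant field equations. An example is the derivative $D_\sigma S=\frac{d}{d\tau}S[h+\tau\sigma]\big|_{\tau=0}$ of an invariant action. In \eqref{weight} we count $\sigma$ in the same way as $h$.

\stat{Theorem 1}
(a) Let $d\ge2$. In the full model with any $N\ge1$, and in the even model, $H^m(Q)=0$ for $0<m<d$, while $H^d(Q)$ consists of the actions
\begin{equation}\label{general}
S=\sum_{j\in\mathbb Z}c_j\,\cS_j\,.
\end{equation}
The constants $c_j$ are arbitrary and are uniquely determined by $S$.

\noindent
(b) Let $d\geq3$. In the full model every covariant functional equals $D_\sigma S$ for a unique action \eqref{general}.
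\vspace{0.2cm}

The action $\cS_j$ begins with a linear term for $j\le1$ and with a quadratic term for $j\ge2$. Therefore all interactions in an invariant action are fixed by its linear and quadratic parts. In particular, a lower-spin action that begins at cubic or higher order, such as one cubic in the Riemann or Yang--Mills curvature, has no HS extension. Part (b) says that all covariant field equations of the above type are Lagrangian.

Conformal HS theory \cite{Segal} has, in addition to \eqref{gauge}, the HS Weyl symmetry
\begin{equation}\label{weyl}
\delta^W_\sigma F=F*\sigma+\sigma*F\,,
\end{equation}
with $\sigma$ even in $p$ in the even model. If an effective action preserves \eqref{gauge}, its local Weyl anomaly is a covariant functional. The anomaly is trivial if it is the Weyl variation of an invariant action.

\stat{Corollary 1}
Let $d\ge3$. In the full and even models, the actions invariant under both \eqref{gauge} and \eqref{weyl} are the multiples of the Segal--Tseytlin action $\cS_{d/2}$ for even $d$, and only zero for odd $d$. In the full model, the space of covariant functionals modulo trivial anomalies is one-dimensional for even $d$, being spanned by $D_\sigma\cS_{d/2+1}$, and is zero for odd $d$.

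\stat{Corollary 2}
Let $d\geq2$ and $N=1$. The system \eqref{unf} is not related to its Poisson contraction by any invertible formal field redefinition that preserves $h=0$, even if infinitely many derivatives are allowed.
\vspace{0.2cm}

In higher form degrees we obtain the complete answer in the single-trace sector. Let $H_{\rm st}(Q)$ be the cohomology of the complex of $N$-independent expressions, at least linear in the fields, in which all matrix indices are contracted into one trace.

\stat{Theorem 2}
Let $d\ge2$. The weight $w$ part of $H^m_{\rm st}(Q)$ is one-dimensional in the cases
\[
\begin{array}{ll}
m=d\,,& w\in d+2\mathbb Z\,,\\
m=2d-1\,,& w=0,-2,-4,\ldots\,,\\
m=2d+1,\,2d+3,\ldots\,,\qquad& w=0\,,
\end{array}
\]
and is zero otherwise.
\vspace{0.2cm}

The first line agrees with Theorem 1, the Lagrangian $d$-form of $\cS_j$ having weight $2j-d$. Candidate anomalies of the symmetry \eqref{gauge} have degree $d+1$. Thus there are no single-trace ones for $d\ge3$, and there is an infinite family for $d=2$.

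\section{Heat Kernel Actions}
\label{sec:heat}

That the $\cS_j$ are invariant is known \cite{Segal,BJM}. Here is a direct check in our class of functions.

\stat{Lemma 2}
Each $\cS_j$ is an invariant action. In both models its linear term is nonzero for $j\leq1$, while for $j\ge2$ its linear term is zero and its quadratic term is nonzero.

\prf
For real $k_i$, $u_i$ and $H_i=T_ie^{u_i\cdot p}$ the integral over $q$ in \eqref{theta} is Gaussian and defines an entire function of $k_i$, $u_i$. By a shift of $q$, it does not depend on where the loop starts.

Insert $F_0*\epsilon-\epsilon*F_0$ into a loop, with left momentum $q'$ and right momentum $q''$. By \eqref{prod} this amounts to inserting $\epsilon$ with the factor $E'-E''$. Divided differences satisfy
\[
(E'-E'')\,g[\ldots,E',E'',\ldots]=g[\ldots,E',\ldots]-g[\ldots,E'',\ldots]\,.
\]
Again by \eqref{prod}, in the first term $\epsilon$ is star multiplied with its right neighbour, and in the second with its left neighbour. The sum over all positions and orderings is $\sum_i\Theta_n(\ldots,\epsilon*h_i-h_i*\epsilon,\ldots)$. This is \eqref{ward} for $n\geq1$. The case $n=0$ holds because $[F_0,\epsilon]$ is a total derivative. Since \eqref{ward} is homogeneous in weight, each $\cS_j$ satisfies it.

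With $k=k_1=-k_2$ and $U=u_1+u_2$, the first two symbols are
\begin{equation}
\Theta_1=-\tr T\;e^{u^2/2}\,,\qquad
\Theta_2=\tr(T_1T_2)\int_{-1}^1\frac{d\beta}{2}\,e^{\frac12U^2-\beta k\cdot U-\frac12(1-\beta^2)k^2}\,.
\end{equation}
The term $(u^2)^{1-j}$ of $\Theta_1$ has weight $2j$, where $j\le1$. The term $(k^2)^{j-2}$ of $\Theta_2|_{U=0}$ has weight $2j$, where $j\ge2$. All these terms are nonzero and involve only even spins. $\Box$

\section{Linearization}
\label{sec:lin}

\subsection{Conditions on the leading vertex}

Let $S$ be an invariant action of definite weight $w$, and let $S_n$ be its lowest nonzero term. By \eqref{ward} with $n-1$ in place of $n$, it is invariant under the linearized transformations $\delta h=p\cdot\p_y\epsilon$. By \eqref{ward} itself,
\begin{equation}\label{global}
\sum_iS_n(h_1,\ldots,[\epsilon,h_i],\ldots,h_n)=0\qquad\mbox{if}\quad p\cdot\p_y\,\epsilon=0\,.
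\end{equation}
Here $\epsilon$ may be any polynomial. Indeed, the variation of the density is a total derivative identically in $\epsilon$, and we may integrate it with $h_i$ compactly supported in $y$. In particular, $\epsilon=y_ap_b-y_bp_a$ shows that $S_n$ is Lorentz invariant.

Let $R=\CC[k_1,\ldots,k_n]/(\sum_ik_i)$. For fixed matrices $T_i$, define an $R$-linear map $\lambda:R[p_1,\ldots,p_n]\to R$ by
\begin{equation}
\lambda\big(\chi_1(p_1)\cdots\chi_n(p_n)\big)=S_n\big(T_1e^{k_1\cdot y}\chi_1,\ldots,T_ne^{k_n\cdot y}\chi_n\big)\,.
\end{equation}
Its values are polynomials in the $k_i$ because the weight is fixed. In the even model we set $\lambda=0$ on polynomials that are odd in some $p_i$.

The map $\lambda$ is Lorentz equivariant. Linearized gauge invariance, and \eqref{global} with $\epsilon=\varphi(p)$, imply that $\lambda$ vanishes on the ideal generated by
\begin{equation}\label{ideal}
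k_i\cdot p_i\quad(i=1,\ldots,n)\,,\qquad\Phi_\varphi=\sum_{i=1}^n\big(\varphi(p_i+k_i)-\varphi(p_i-k_i)\big)\,.
\end{equation}
Here $\varphi$ is any polynomial in the full model, and any odd polynomial in the even model. In the latter case $\Phi_\varphi$ is even in each $p_i$, so that the extension by zero respects these conditions.

\subsection{Linear and quadratic vertices}

\stat{Lemma 3}
A leading vertex with $n=1$ has $w=2j$ with an integer $j\le1$. One with $n=2$ has $w=2j$ with an integer $j\ge2$. In both cases it is unique up to a factor.

\prf
For $n=1$ we have $k_1=0$. Invariance under the Lorentz algebra and constant matrices leaves only $\tr T\,(u^2)^l$, which has weight $2-2l$.

Let $n=2$, $h_1=e^{k\cdot y}H_1(p)$ and $h_2=e^{-k\cdot y}H_2(p)$. Then $\Phi_\varphi=\psi(p_1)-\psi(p_2)$ with $\psi(p)=\varphi(p+k)-\varphi(p-k)$. Over the field of rational functions of $k$, every polynomial $\psi$ arises in this way, and every even $\psi$ arises from an odd $\varphi$. Hence scalar polynomials can be moved from one argument of $S_2$ to the other. Together with invariance under constant matrices this gives
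\begin{equation}
S_2=\mu\big[\tr(H_1H_2)\big]+\mu'\big[\tr H_1\tr H_2\big]\,,
\end{equation}
where $\mu$ and $\mu'$ are linear maps from $\CC[p]$ to $\CC[k]$. For $N=1$ we absorb $\mu'$ into $\mu$. For $N\ge2$ take $\epsilon=(b\cdot p)T$ with a constant vector $b$. This leaves $\tr(H_1H_2)$ unchanged, so that \eqref{global} reads
\[
(b\cdot k)\,\mu'\big[\tr(TH_1)\tr H_2-\tr H_1\tr(TH_2)\big]=0\,.
\]
Choosing $H_2=1$ and $T$ traceless, we find $\mu'=0$. In the even model $\mu$ is set to zero on odd polynomials.

Linearized gauge invariance reads
\begin{equation}\label{trans}
\mu\big[(k\cdot p)\chi\big]=0\,.
\end{equation}
Thus $f(k,U)=\mu[e^{U\cdot p}]$ is Lorentz invariant and satisfies $k\cdot\p_Uf=0$. The polynomials in $k^2$, $k\cdot U$, $U^2$ annihilated by $k\cdot\p_U$ are the polynomials in $k^2$ and
\[
\Gamma=k^2U^2-(k\cdot U)^2\,.
\]
(This is clear if $k^2$ is inverted, and setting $U^2=0$ shows that negative powers of $k^2$ do not occur.) For $d=2$ there are also solutions with an extra factor $\varepsilon^{ab}k_aU_b$. These are odd in $k$ and are excluded by the symmetry of $S_2$. So $w=2j\geq4$, and
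\begin{equation}\label{fgam}
f=(k^2)^{j-2}\sum_{l\ge0}\gamma_l\,\Gamma^l\,.
\end{equation}

It remains to show that $\gamma_0$ determines all $\gamma_l$. We use \eqref{global} with $\epsilon=v(p)\cdot y$, where $v(p)\cdot p=0$. The star product gives
\[
[\epsilon,e^{k\cdot y}H]=e^{k\cdot y}\big(v_-\cdot y-v_+\cdot\p_p\big)H\,,\qquad v_\pm=\half\big(v(p+k)\pm v(p-k)\big)\,.
\]
For $h=\int dk\,e^{k\cdot y}H(k,p)$, with $k$ imaginary, this means $\delta H=-\p_k\cdot(v_-H)-v_+\cdot\p_pH$. Note that $\p_k\cdot v_-=\p_p\cdot v_+$, that $v_-$ is odd in $k$ and that $v_+$ is even in $k$. Therefore $\chi=\tr\big(H_1(k,p)H_2(-k,p)\big)$ varies by $-\p_k\cdot(v_-\chi)-\p_p\cdot(v_+\chi)$. Integrating by parts in $S_2=\int dk\,\mu[\chi]$, we obtain for every $k$ and every polynomial $\chi(p)$
\begin{equation}\label{ode}
\frac{\p\mu}{\p k^a}\big[v_-^a\chi\big]=\mu\big[\p_p\cdot(v_+\chi)\big]\,.
\end{equation}

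Fix $k$ with $k^2\neq0$ and a unit vector $b$ orthogonal to it. Put $z=b\cdot p$, and choose the odd vector field $v=z(p^2b-zp)$ and $\chi=z^{2l-2}$ with $l\ge1$. At this $k$,
\[
v_-=2z(k\cdot p)\,b-z^2k\,,\qquad v_+=z(p^2+k^2)\,b-z^2p\,.
\]
Let $M_l=\mu[z^{2l}]=(2l)!\,\gamma_l\,(k^2)^{j-2+l}$. Differentiation of \eqref{trans} gives $(b\cdot\p_k\mu)[(k\cdot p)z^{2l-1}]=-M_l$, and homogeneity gives $(k\cdot\p_k\mu)[z^{2l}]=(2j+2l-4)M_l$. So the left hand side of \eqref{ode} is $-(2j+2l-2)M_l$. On the right hand side,
\[
\p_p\cdot(v_+\chi)=(2l-1)\,z^{2l-2}(p^2+k^2)+(2-2l-d)\,z^{2l}\,.
\]
The identity $\p_U^2\,\Gamma^l=2l(2l+d-3)\,k^2\,\Gamma^{l-1}$ implies $(2l-1)\,\mu[z^{2l-2}p^2]=(2l+d-3)M_l$. Hence the right hand side of \eqref{ode} is $-M_l+(2l-1)k^2M_{l-1}$. Equating the two sides,
\begin{equation}\label{rec}
2l\,(2l+2j-3)\,\gamma_l=-\gamma_{l-1}\,.
\end{equation}
The coefficient on the left does not vanish for $l\geq 1$. $\Box$
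\vspace{0.2cm}

The solution of \eqref{rec} is $\gamma_l\propto(-\half)^l/\big(l!\,(2l+2j-3)!!\big)$. For example, for $j=2$ it gives $f\propto1-\Gamma/6+\ldots$, in agreement with the expansion of $\Theta_2$.

\section{Nonlinear Analysis}
\label{sec:non}

\subsection{Cubic and higher vertices}

\stat{Lemma 4}
Let $n\ge3$ and $d\ge2$. Let $I$ be the ideal generated by \eqref{ideal} with odd $\varphi$. A Lorentz equivariant $R$-linear map $\lambda:R[p_1,\ldots,p_n]\to R$ that vanishes on $I$ is zero.

\prf
Let $\KK$ be the field of fractions of $R$. We extend $\lambda$ and $I$ by $\KK$-linearity, and denote by $Z$ the set of zeros of $I$ over the algebraic closure of $\KK$. In other words, we first treat the $k_i$ as generic, and use polynomiality in the $k_i$ afterwards.

\vspace{0.15cm}\noindent
{\it Step 1. The set $Z$ consists of one-loop cuts.}
Consider the $2n$ vectors $k_i\pm p_i$ at a point of $Z$. None of them is zero, because $k_i\cdot(k_i\pm p_i)=k_i^2\ne0$. For odd $\varphi$,
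\[
\Phi_\varphi=\sum_i\big(\varphi(k_i+p_i)+\varphi(k_i-p_i)\big)\,.
\]
By interpolation, the vanishing of all these sums means that each vector occurs as often as its negative. So the $2n$ vectors can be arranged in pairs of opposite ones. Together with the pairs $(k_i+p_i,\,k_i-p_i)$, this splits them into cycles. The sum of the vectors in a cycle is zero, and it equals $2\sum k_i$ over the labels in that cycle. No proper partial sum of the $k_i$ vanishes, so there is only one cycle.

After a relabelling and sign changes $p_i\to-p_i$, which preserve the hypotheses, the point therefore has the form \eqref{loop}, with $p_i+k_i=q_i$ and $p_i-k_i=q_{i+1}$. The conditions $k_i\cdot p_i=0$ say that all $q_i^2$ are equal. In terms of the independent vectors $P_i=k_1+\ldots+k_i$ they are
\begin{equation}\label{cut}
P_i\cdot q=P_i^2\,,\qquad i=1,\ldots,r\,,\qquad r=n-1\ge2\,.
\end{equation}
Let $Z_0$ be the affine space defined by \eqref{loop} and \eqref{cut}. We will repeatedly use the fact that \eqref{cut} has no solution when
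\begin{equation}\label{coll}
P_r=2P_1\,,\qquad P_1^2\ne0\,.
\end{equation}

If $r>d$, take \eqref{coll} with $P_1,\ldots,P_d$ a basis. The augmented matrix of \eqref{cut} then has rank $d+1$, and so it has this rank generically. Hence $Z$ is empty, $1\in I$ by the Nullstellensatz, and $\lambda=0$. From now on $r\le d$.

\vspace{0.15cm}\noindent
{\it Step 2. Different cuts can be separated.}
At any point of $Z_0$ the $2n$ vectors $\pm q_i$ are distinct. Indeed, we have seen that $q_i\neq0$. For $i\ne j$ the difference $q_i-q_j$ is, up to a sign, twice a proper partial sum of the $k$'s. Finally, if $q_i=-q_j$, then for a third label $l$ we would have
\[
(q_l-q_i)\cdot(q_l-q_j)=q_l^2-q_i^2=0\,.
\]
This is impossible, since the two differences are linearly independent integer combinations of the generic vectors $P_1,\ldots,P_r$.

Consequently, a point of $Z$ determines its pairing, and $Z$ is a disjoint union of copies of $Z_0$. Furthermore, the gradients of an odd polynomial at $q_1,\ldots,q_n$ can be chosen at will. The equations
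\[
d\Phi_\varphi=\sum_i\nabla\varphi(q_i)\cdot(dp_i-dp_{i-1})=0\,,\qquad k_i\cdot dp_i=0\,,
\]
with labels taken modulo $n$, thus define exactly the tangent space of $Z_0$. So the scheme defined by $I$ is smooth, and $\KK[p_1,\ldots,p_n]/I$ is the direct product of the coordinate rings of the components of $Z$.

Let $e\in\KK[p_1,\ldots,p_n]$ represent the idempotent of the component $Z_0$, and put $\lambda_0(\chi)=\lambda(e\chi)$. The same argument applies to every component, so it suffices to prove that $\lambda_0=0$. The map $\lambda_0$ vanishes on the ideal of $Z_0$. It is Lorentz equivariant because derivations annihilate idempotents. Most importantly, its values on $R[p_1,\ldots,p_n]$ have a {\it common denominator}, namely the denominator of $e$.

\vspace{0.15cm}\noindent
{\it Step 3. The case $r=d$.}
Here $Z_0$ is a single point $q=q_*(P)\in\KK^d$. Some component $q_*^a$ is not a polynomial in $P$, since otherwise \eqref{cut} would have a solution at \eqref{coll}. The values $\lambda_0\big((q^a)^l\big)=\lambda_0(1)(q_*^a)^l$, $l\geq 0$, can then have a common denominator only if $\lambda_0(1)=0$. Hence $\lambda_0=0$.

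\vspace{0.15cm}\noindent
{\it Step 4. The case $2\le r<d$.}
The series $f(P,U)=\lambda_0(e^{U\cdot q})$ determines $\lambda_0$. It is Lorentz invariant and, by \eqref{cut}, obeys
\begin{equation}\label{feq}
\big(P_i\cdot\p_U-P_i^2\big)f=0\,.
\end{equation}
The elements of $R$ that clear all denominators of $f$ form a nonzero ideal. It is principal because $R$ is factorial, and it is stable under $so(d)$. Its generator spans a one-dimensional representation of $so(d)$, which is trivial since $d\ge3$. Multiplying $f$ by this generator, we may assume that its coefficients are polynomials in $P$.

By the fundamental theorems of invariant theory \cite{Weyl}, the scalar products of $r+1\le d$ vectors are algebraically independent. Every polynomial $SO(d)$ invariant of these vectors has the unique form $f_++\Delta f_-$, where $f_\pm$ are polynomials in the scalar products and $\Delta$ is the determinant of the vectors. The second term occurs only for $r+1=d$. We apply this to $P_1,\ldots,P_r,U$ in each degree in $U$. Since $P_i\cdot\p_U\Delta=0$, both $f_+$ and $f_-$ satisfy \eqref{feq}. We may therefore take $f$ to be a formal series in
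\[
z_i=P_i\cdot U\,,\qquad z_0=\half U^2\,,
\]
with coefficients polynomial in the independent variables $G_{ij}=P_i\cdot P_j$, $i\le j$. Equation \eqref{feq} becomes
\begin{equation}\label{gram}
\Big(\sum_{j=1}^rG_{ij}\frac{\p}{\p z_j}+z_i\frac{\p}{\p z_0}-G_{ii}\Big)f=0\,,\qquad i=1,\ldots,r\,.
\end{equation}

Consider the irreducible hypersurface $\det G=0$ in the space of symmetric matrices. At its generic point the kernel of $G$ is spanned by one vector $c$, and $\kappa=\sum_ic_iG_{ii}\ne0$. Indeed, these conditions are open, and they hold at \eqref{coll} with orthonormal $P_1,\ldots,P_{r-1}$, where $c=(2,0,\ldots,0,-1)$ and $\kappa=-2$. Contracting \eqref{gram} with $c$ at such a point and iterating, we get for every $l$
\[
f=\kappa^{-l}\Big(\sum_{i=1}^rc_iz_i\Big)^{l}\,\frac{\p^{\,l}f}{\p z_0^{\,l}}\,.
\]
A formal series divisible by all powers of a linear form is zero. So $f$ vanishes on the hypersurface, and all its coefficients are divisible by $\det G$. But $f/\det G$ again solves \eqref{gram}. Thus the coefficients of $f$ are divisible by every power of $\det G$, and $f=0$. $\Box$
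\vspace{0.2cm}

Note that for $n=2$ the hypersurface is $G_{11}=0$, on which $\kappa$ vanishes identically. This is why quadratic leading vertices escape the argument.

\subsection{Proof of Theorem 1}

By Lemma 1, part (a) reduces to the classification of invariant actions of each weight $w$. Let $S$ be such an action. If $w$ is odd, then $S_1=S_2=0$ by Lemma 3. If $w=2j$, Lemmas 2 and 3 give a unique constant $c_j$ such that $S-c_j\cS_j$ has neither a linear nor a quadratic term. By Lemma 4, an invariant action without these terms is zero. Conversely, every sum \eqref{general} is well defined and invariant, since its terms have different weights. This proves (a).

For (b), consider the lowest term of a covariant functional of definite weight. Let it have $n$ arguments, the last one being $\sigma$. It satisfies \eqref{global} and is invariant under the linearized gauge transformations in its first $n-1$ arguments. Since $\Phi_{p^2}=4\sum_ik_i\cdot p_i$, the missing generator $k_n\cdot p_n$ of \eqref{ideal} belongs to the ideal automatically. Symmetry in the arguments was not used in Lemma 4, and in Lemma 3 it was used only for $d=2$. So both lemmas apply. The leading symbol of $D_\sigma\cS_j$ is that of $\cS_j$, and we conclude as before. $\Box$

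\section{Conformal Higher Spins}
\label{sec:conf}

The Weyl variation of the heat kernel coefficients is known \cite{BJM}. In our normalization it is
\begin{equation}\label{wvar}
\delta^W_\sigma\cS_j=(d-2j)\,D_\sigma\cS_{j+1}\,.
\end{equation}
For $d\geq3$ this formula can also be read off from Theorem 1(b). The left hand side is a covariant functional of weight $2j+2$, and hence a multiple of $D_\sigma\cS_{j+1}$. To find the factor, set $\sigma=1$ and compare the $h$-dependent terms. Inserting the unit element into \eqref{theta} acts on \eqref{divdiff} as $\sum_i\p/\p E_i=-1$, so that $D_1\cS_{j+1}=-\cS_j$. On the other hand,
\[
[F,y\cdot p]=2F+(p\cdot\p_p-y\cdot\p_y-2)h\,,
\]
and by \eqref{weight} the variation along the last term multiplies a functional of weight $w$ by $d-w$. Gauge invariance therefore gives $\delta^W_1\cS_j=D_{2F}\cS_j=(2j-d)\cS_j$, which proves \eqref{wvar}. The formula for the even model follows by restriction.

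The functionals $D_\sigma\cS_{j+1}$ are nonzero and have different weights. Hence the action \eqref{general} is Weyl invariant if and only if $(d-2j)c_j=0$ for all $j$. By Theorem 1(b) and \eqref{wvar}, a covariant functional is the Weyl variation of an invariant action if and only if it has no component along $D_\sigma\cS_{d/2+1}$. This proves Corollary 1. $\Box$
\vspace{0.2cm}

The same calculation shows that invariance under constant rescalings of $F$, together with \eqref{gauge}, already implies the full HS Weyl symmetry. Also, $D_\sigma\cS_{d/2+1}$ is proportional to the HS Weyl anomaly of a free scalar field \cite{BJM}. Thus any theory coupled to the full HS background with the symmetry \eqref{gauge} unbroken has a multiple of this anomaly, up to trivial terms. In $d=4$, in particular, the coefficients $a$ and $c$ are not independent.

\section{Contractions}
\label{sec:contr}

For $N=1$ the bracket in \eqref{unf} can be replaced with the Poisson bracket. The resulting system has the same fields and the same linearization. It was suggested in \cite{V} that such systems should be equivalent by a pseudolocal map of the Seiberg--Witten type. By a formal field redefinition we mean a substitution
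\begin{equation}\label{redef}
h'=\sum_{n\ge1}b_n(h,\ldots,h)\,,\qquad A'=\sum_{n\ge0}a_n(A,h,\ldots,h)\,,
\end{equation}
where $a_n$ and $b_n$ are arbitrary multilinear maps on $\g$ with values in $\g$. They may contain infinitely many derivatives. An equivalence is an invertible substitution of this form that intertwines the two differentials.

In the Poisson system, the functional $\int d^dy\,d^dp\,(e^{-F}-e^{-F_0})$ with the ordinary exponential is invariant, because a Poisson bracket is a total derivative in $y$ and $p$. It contains no derivatives of the fields. So, by \eqref{weight}, its part of weight $2j>0$ begins at order $j$, with a nonzero multiple of $\int d^dy\,h(y,0)^j$.

Lemma 1 holds for the Poisson system with the same proof, and gives a nontrivial cocycle $\cL_j$ of degree $d$ for this action. The operator $\xi^a\p_a$ preserves the total number of fields, and $Q$ does not lower it. Hence the density can be completed to a cocycle of $Q+\xi^a\p_a$ whose terms all contain at least $j$ fields. Taking $\cL_j$ to be its $\xi$-independent part, we see that $\cL_j$ is at least of order $j-d$ in $h$.

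Take $j\ge d+3$. An equivalence \eqref{redef} would turn $\cL_j$ into a nontrivial cocycle of the star product system that is at least cubic in $h$. The corresponding action has no linear or quadratic term, so it vanishes by Lemma 4. By Lemma 1 the cocycle is trivial, which is a contradiction. This proves Corollary 2. $\Box$

\section{Conclusion}

We have found all invariant actions of the off-shell HS system in Minkowski space. In contrast with its lower-spin subsystems, the full system admits exactly one action in each even weight, and this action is fixed by its linear or quadratic term. The noncommutativity of the star product is essential here: the Poisson contraction has invariants that begin at any order.

The results are perturbative around the vacuum $F_0=\half p^2$ and refer to the fixed gauge transformations \eqref{gauge} and \eqref{weyl}. We have not considered deformations of these transformations, or redefinitions that are singular in the derivatives or in $p$. In form degrees above $d$ only the single-trace cohomology has been computed, so that the absence of gauge anomalies at finite $N$ remains open. It would also be interesting to extend Lemma 4 to the vacua $F_0=(p^2)^\ell$, to fermionic systems and to the $AdS$ off-shell system.

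\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix.\\ Single-trace cohomology}

Here we prove Theorem 2. The passage from matrix valued HS fields to cyclic homology is standard, and was used for other HS systems in \cite{SS}.

Let $\theta$ be an odd variable of degree one. In terms of $\Psi=A+\theta h$, the equations \eqref{unf} are the Maurer--Cartan equations for matrices over the differential graded algebra
\begin{equation}
\cB=\big(\cA\otimes\CC[\theta],\ \theta X\big)\,,\qquad X=p\cdot\p_y\,.
\end{equation}
A single-trace expression is a graded cyclic multilinear form on $\cB$, and $Q$ acts on it as the cyclic differential. Thus, weight by weight,
\begin{equation}\label{dual}
H^m_{\rm st}(Q)=HC_{m-1}(\cB)^*\,.
\end{equation}
Here chains are finite sums, $\theta$ has homological degree $-1$, and $y$, $p$, $\theta$ have weights $1$, $-1$, $2$.

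We use the following facts. Cyclic homology is computed by the bicomplex of Hochschild chains with the Connes operator $B$. The Hochschild homology of a free graded commutative algebra is its algebra of differential forms, on which $B$ is the de Rham differential $\rd$ \cite{Loday}. For a filtered algebra whose associated graded algebra is polynomial, the first differential of the Hochschild spectral sequence is the Poisson differential $\delta$. In the symplectic case, the symplectic star operator turns $\delta$ into $\pm\rd$ \cite{Br}.

\vspace{0.2cm}\noindent
{\it Hochschild homology.}
Filter the chains by their total degree in $y$. This filtration is exhaustive and bounded below, so its spectral sequence converges. The first term is $\Omega_{y,p}\otimes\CC[\theta,t]$, where $\Omega_{y,p}$ denotes polynomial forms, and $t=\rd\theta$ has degree zero and weight two. The first differential is the sum of $\delta$ and the Lie derivative along $\theta X$. Up to nonzero factors in front of the three terms, it is
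\begin{equation}\label{d1}
\delta+t\,\iota_X+\theta L_X\,.
\end{equation}

The vector field $X$ is Hamiltonian with the Hamiltonian $E=\half p^2$. So, after a rescaling, the symplectic star turns the first two terms of \eqref{d1} into $\rd+t\,\rd E\wedge$. By the Poincar\'e lemma, the cohomology of this operator is that of its restriction to $y$-independent forms. Rotations preserve $E$, and so act trivially on the cohomology by the Cartan formula. We may therefore restrict to $SO(d)$ invariant forms. These are spanned over $\CC[E,t]$ by $1$, $\rd E$, $\nu'=\iota_{p\cdot\p_p}\nu$ and the volume form $\nu$ of the $p$-space. The differential acts as
\[
f\mapsto(\p_E+t)f\,\rd E\,,\qquad f\nu'\mapsto(2E\p_E+d+2tE)f\,\nu\,.
\]
Both maps are injective. Their cokernels have the bases $E^l\rd E$ $(l\geq0)$ and $\ldots,t^2\nu,\,t\nu,\,\nu,\,E\nu,\,E^2\nu,\ldots$, respectively, with the relations
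\begin{equation}\label{trel}
tE^l\rd E\sim-lE^{l-1}\rd E\,,\qquad tE^{l+1}\nu\sim-(l+d/2)E^l\nu\,.
\end{equation}

Up to constants, the symplectic star preserves $\nu$ and maps $\rd E$ to $\rho=\rd E\wedge\omega^{d-1}$, where $\omega$ is the symplectic form. All the resulting representatives are annihilated by $L_X$. Hence the second term of the spectral sequence has the basis
\begin{equation}\label{E2}
\alpha_l\ \ (d)\,,\qquad\theta\alpha_l\ \ (d-1)\,,\qquad E^i\rho\ \ (2d-1)\,,\qquad\theta E^i\rho\ \ (2d-2)\,,
\end{equation}
with the degrees shown in brackets. Here $i\ge0$, $\alpha_l=t^l\nu$ for $l\geq0$, and $\alpha_l=E^{-l}\nu$ for $l<0$.

The first two families have degree $0$ in $y$, and the last two have degree $d-1$ in $y$. A higher differential lowers the degree in $y$ by at least two and the homological degree by one. It could act only for $d=3$, from $\theta E^i\rho$ to $\alpha_l$. But for $d=3$ the former have even weight and the latter have odd weight. So the spectral sequence degenerates, and \eqref{E2} gives $HH(\cB)$, which is finite-dimensional in each weight.

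\vspace{0.2cm}\noindent
{\it Cyclic homology.}
The operator $B$ preserves the filtration. The forms $\alpha_l$ and $E^i\rho$ are closed, so on the associated graded space \eqref{E2} it acts as $t\,\p/\p\theta$. By \eqref{trel}, it maps the span of the $\theta\alpha_l$ bijectively onto that of the $\alpha_l$. It maps the span of the $\theta E^i\rho$ onto that of the $E^i\rho$, with the kernel spanned by $\theta\rho$. Its homology is therefore one-dimensional. A single class cannot be cancelled by corrections of lower filtration, so the homology of $B$ on $HH(\cB)$ is also one-dimensional, of degree $2d-2$ and weight zero.

Now consider the spectral sequence of the Connes bicomplex. The zeroth column of its second term is $HH/B(HH)$, with one class for each $\theta\alpha_l$ and each $\theta E^i\rho$. The column number $c\ge1$ contains one class, of total degree $2d-2+2c$ and weight zero. Further differentials would end in odd degrees greater than $2d$, where there are no classes. Finally, $\theta\alpha_l$ has weight $2l+2-d$, and $\theta E^i\rho$ has weight $-2i$. Theorem 2 follows from \eqref{dual}. $\Box$

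\end{document}
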